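\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_{\mathrm{fin}}}
\newcommand{\oo}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

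\title{Squares of totally real polynomials and symmetric integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every degree $n\ge3$, we prove that for almost all monic integer polynomials $f$ with real roots, $f^2$ is the characteristic polynomial of a symmetric integer matrix. The exponent $2$ is best possible for $n\ge 11$. We also find the degrees in which almost every such $f$ is the characteristic polynomial of a Hermitian matrix over the Gaussian integers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The eigenvalues of a symmetric integer matrix are totally real algebraic integers, and Estes \cite{Es} showed that every totally real algebraic integer is such an eigenvalue. Much less is known if the matrix may have no eigenvalues other than the prescribed number and its conjugates.

Call a monic polynomial $f\in\Z[x]$ \emph{totally real} if its roots are real and distinct. Estes--Guralnick \cite{EG} conjectured in 1993 that every totally real polynomial is the minimal polynomial of a symmetric integer matrix, and they proved this up to degree four. Dobrowolski \cite{Do} refuted the conjecture by means of a lower bound on the discriminant. McKee \cite{Mc} then found counterexamples of degree six, and McKee--Yatsyna \cite{MY} found them in all higher degrees. Degree five is undecided.

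If $f$ is irreducible, a matrix with minimal polynomial $f$ has characteristic polynomial $f^m$ for some $m$. Asking for the smallest such matrix thus leads to the following question.

\medskip

\textbf{Multiplicity problem.} \textit{Given a totally real polynomial $f$, what is the least $m$ such that $f^m$ is the characteristic polynomial of a symmetric integer matrix?}

\medskip

We denote this number by $m(f)$, allowing the value $\infty$. The strongest general result so far is a recent theorem of Elgamal \cite{El}: in each degree, $f^4$ is the characteristic polynomial of a symmetric integer matrix whenever $f$ is irreducible, has large discriminant, and defines a field with no proper subfield other than $\Q$. The proof applies the equidistribution theorem of Einsiedler--Lindenstrauss--Mohammadi--Wieser \cite{ELMW} to the centralizer of the matrix, which is semisimple. In multiplicity two the centralizer is a torus, and that method is not available. On the strength of computer experiments, Elgamal conjectured that nevertheless $m(f)\le2$ for all irreducible totally real quintics \cite[Conjecture 21]{El}.

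\medskip

We prove that multiplicity two suffices for almost all polynomials, in degree five and in every other degree $n\geq 3$. Let $\cP_n(X)$ be the set of totally real polynomials of degree $n$ with all roots in $[-X,X]$. Its size is asymptotic to a positive multiple of $X^{n(n+1)/2}$.

\begin{thm}\label{thm:intro1}
Let $n\ge3$ and $\eps>0$. For all $f\in\cP_n(X)$ outside a subset of proportion $O_{n,\eps}(X^{-1/4+\eps})$, there is a symmetric $2n\times2n$ integer matrix with characteristic polynomial $f^2$.
\end{thm}

We deduce this from Theorem \ref{thm:main}. The matrices that we find commute with a complex structure on $\Z^{2n}$, so we work with Hermitian lattices. Class field theory realizes $f$ on \emph{some} lattice in the genus of the standard one, and it does so in very many ways (Proposition \ref{prop:many}). An operator that has an invariant hyperplane modulo a split prime also acts on the corresponding neighbouring lattice, and a positive proportion of all neighbours are standard (Proposition \ref{prop:neighbours}). If $f$ is not realized on the standard lattice, then all of its realizations must therefore avoid many residue classes modulo every large split prime. The large sieve shows that this is rare.

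\medskip

The obvious complex structure is the one given by $\Z[i]$. It turns out to be enough in three quarters of all degrees; in the remaining ones we also need $\Z[\sqrt{-2}]$.

\begin{thm}\label{thm:intro2}
Let $n\ge3$. The proportion of $f\in\cP_n(X)$ that are characteristic polynomials of Hermitian $n\times n$ matrices over $\Z[i]$ tends to $1$ as $X\to\infty$ if and only if $n\not\equiv2\pmod4$.
\end{thm}

A comparison of volumes shows that Theorem \ref{thm:intro1} is sharp. Write $\beta_j$ for the volume of the unit ball in $\R^j$, and put $\kappa_n=\prod_{j=2}^n(\beta_j/4)$. Then $\kappa_{11}<0.52$ and $\kappa_{12}<0.18$, and from there on $\kappa_n$ decreases to $0$ faster than exponentially.

\begin{thm}\label{thm:intro3}
For $n\ge 11$ we have
\[
\liminf_{X\to\infty}\frac{\#\{f\in\cP_n(X):m(f)=2\}}{\#\cP_n(X)}\ge1-\kappa_n>0 .
\]
\end{thm}

The proofs of all three theorems are completed in Section \ref{sec:5}.

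\medskip

Several of our ingredients are well established. Constructing lattices from scaled trace forms, with one reciprocity condition as the only global constraint, is a familiar device; see \cite{Ba,EG,GM}. Hermitian neighbours are the analogue of Kneser's, see \cite{Sch}. Their equidistribution is an instance of the equidistribution of Hecke points \cite{Ch,COU}, and we include a short proof by Garland's local method \cite{Gar}. Interpreting the action of ideal classes as a walk through neighbours is the basis of Linnik's ergodic method \cite{EMV,Li}. Here we average over the polynomial, which lets Gallagher's form of the large sieve \cite{Gal} take the place of the ergodic theory.

Our results answer the multiplicity problem for typical polynomials, but they do not identify the exceptions. In particular, we prove Elgamal's conjecture only for a set of quintics of density one. We do not show that the exceptional quintics are finite in number up to translation, as \cite{El} does for multiplicity four. In general degree such finiteness is false, since there are irreducible polynomials of degree twelve with $m(f)=\infty$ and arbitrarily large discriminant \cite[Proposition 20]{El}.

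\section{Preliminaries}\label{sec:2}

\subsection{Notation and counting tools}
We fix $n\ge3$ and put
\[
\nu=\frac{n(n+1)}2,\qquad \mu=\frac{n(n-1)}2,\qquad\text{so that}\qquad \nu+\mu=n^2,\quad \nu-\mu=n.
\]
We always assume $X\ge2$. Implied constants may depend on $n$ and $\eps$. For a totally real polynomial $f$, we write $D(f)>0$ for its discriminant and $D'(f)$ for the odd part of $D(f)$. The Hilbert symbol over $\Q_v$ is denoted by $(\,\cdot\,,\,\cdot\,)_v$.

We count lattice points with two standard results.

\emph{Davenport's lemma} \cite{Da}. The number of integer points in a bounded semialgebraic subset of $\R^r$ differs from its volume by $O(1+P)$, where $P$ is the largest volume of a projection of the set to a proper coordinate subspace. The constant depends only on $r$ and on the number and degrees of the defining inequalities.

\emph{The large sieve} \cite[Lemma A]{Gal}. Let $S\subseteq\Z^r\cap[-Y,Y]^r$, and suppose that for each prime $p$ the reduction of $S$ misses at least $\omega_pp^r$ elements of $\F_p^r$. Then
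\begin{equation}\label{eq:sieve}
\#S\cdot\sum_{p\le\sqrt Y}\omega_p\ll_r Y^r .
\end{equation}

\subsection{Totally real polynomials}
Put
\[
v_n=\int_{-1\le x_1<\dots<x_n\le1}\ \prod_{i<j}(x_j-x_i)\,dx_1\cdots dx_n .
\]

\begin{lem}\label{lem:count}
The following estimates hold.
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item Let $q$ be an integer with $1\le q\le X$, and let $\delta>0$. Each residue class modulo $q$ of monic polynomials of degree $n$ contains $q^{-n}X^\nu(v_n+O(q/X))$ elements of $\cP_n(X)$. Of these, $O(q^{-n}X^\nu(\delta+q/X))$ satisfy $D(f)\le\delta^2X^{2\mu}$.
\item The number of reducible $f\in\cP_n(X)$ is $O(X^{\nu-1})$.
\item The number of $f\in\cP_n(X)$ with $D'(f)\le X^{2\mu-1/2}$ is $O(X^{\nu-1/4}\log X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map from the ordered roots to the coefficients has Jacobian $\pm\sqrt{D(f)}$. Hence the monic real polynomials with distinct roots in $[-X,X]$ form a semialgebraic set of volume $v_nX^\nu$, and its part where $D(f)\le\delta^2X^{2\mu}$ has volume at most $\delta X^\mu(2X)^n$. Translate these sets by a representative of the residue class and scale them by $1/q$. The $j$th coordinate then ranges over an interval of length $O(X^j/q)$. Since $X/q\ge1$, the error in Davenport's lemma is $O(q^{1-n}X^{\nu-1})$.

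(2) There are $O(X^{j(j+1)/2})$ totally real polynomials of degree $j$ with roots in $[-X,X]$. So the products of factors of degrees $j$ and $n-j$ number $O(X^{\nu-j(n-j)})$.

(3) We first claim that the monic $f\in\Z_2[x]$ of degree $n$ whose discriminant is divisible by $4^j$ have Haar measure $O(2^{-j})$. Up to a null set, each of them is the characteristic polynomial of an element of the maximal order $\oo_F$ in one of the finitely many \'etale $\Q_2$-algebras $F$ of degree $n$. At such an element, the Jacobian of the characteristic polynomial map $\oo_F\to\Z_2^n$ has absolute value $|\disc(\oo_F)\disc(f)|_2^{1/2}\le2^{-j}$. The claim follows. Thus the condition $4^j\mid D(f)$ confines $f$ to $O(2^{-j}4^{jn})$ classes modulo $4^j$.

Let $J$ be the largest integer with $2^J\le X^{1/4}$. Given $f$ as in (3), let $j\le J$ be maximal with $4^j\mid D(f)$. Then
\[
D(f)\ll4^jX^{2\mu-1/2}.
\]
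Indeed, for $j<J$ we have $D(f)\le2\cdot4^jD'(f)$, and for $j=J$ the bound holds for all of $\cP_n(X)$. We apply (1) with $q=4^j$ and $\delta\asymp2^jX^{-1/4}$. The number of $f$ belonging to a given $j$ is
\[
\ll2^{-j}X^\nu\bigl(2^jX^{-1/4}+4^jX^{-1}\bigr)\ll X^{\nu-1/4},
\]
and there are $O(\log X)$ values of $j$.
\end{proof}

\subsection{Hermitian lattices}\label{sec:herm}
Let $d\in\{1,2\}$, where we allow $d=2$ only for even $n$. Put $k=\Q(\sqrt{-d})$ and $\fo=\Z[\sqrt{-d}]$. The field $k$ has class number one, and $2$ is the only prime that ramifies in it.

A \emph{Hermitian lattice} is a free $\fo$-module $L$ with a $k$-valued Hermitian form $h$, linear in the first variable. Its \emph{real part} is the symmetric bilinear form $b=\frac12(h+\bar h)$ on the underlying $\Z$-module. An integral form $b$ is \emph{odd} if $b(x,x)$ is odd for some $x$, and \emph{even} otherwise. We use the same terms over $\Z_p$, and write $L_p=L\otimes\Z_p$.

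Let $\cG_d$ be the collection of positive definite Hermitian lattices of rank $n$ whose real part is odd and unimodular. For $L\in\cG_d$, the self-adjoint $\fo$-linear endomorphisms of $L$ form a free $\Z$-module $\Herm(L)$ of rank $n^2$. The characteristic polynomial of $A\in\Herm(L)$ is always taken over $k$.

There is a skew-symmetric $2n\times2n$ integer matrix $J$ with $J^2=-d$. For $d=1$ we take multiplication by $i$ on $\Z[i]^n$. For $d=2$ we take left multiplication by $\mathbf i+\mathbf j$ on $n/2$ copies of the quaternion ring $\Z+\Z\mathbf i+\Z\mathbf j+\Z\mathbf k$. Let $\sqrt{-d}$ act on $\Z^{2n}$ by $J$, and put
\[
h(x,y)=x\cdot y+\frac{Jx\cdot y}{\sqrt{-d}} .
\]
This defines the \emph{standard lattice} $I_d\in\cG_d$, whose real part is the usual scalar product. Note that $I_1$ is $\Z[i]^n$ with its usual Hermitian form.

\begin{lem}\label{lem:genus}
The collection $\cG_d$ is the genus of $I_d$. In particular, it has finitely many isometry classes.
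\end{lem}

\begin{proof}
The conditions that define $\cG_d$ are local, so it suffices to show that each $L\in\cG_d$ is everywhere locally isometric to $I_d$. An element $z\in k$ satisfies $\frac12\Tr(z\fo)\subseteq\Z$ exactly when $z\in\sqrt{-d}^{\,-1}\fo$. Unimodularity of the real part therefore means that $L$ is modular of scale $\sqrt{-d}^{\,-1}\fo$.

At an odd prime $p$, the lattice $L_p$ is unimodular over an unramified algebra, and so it is determined by its rank (see \cite[\S7]{Ja} for inert $p$ and Section \ref{sec:4} for split $p$). Hence the determinants of $L$ and $I_d$ agree modulo local norms at every place other than $2$. By Hilbert reciprocity they agree at $2$ as well. Over a ramified dyadic extension, modular lattices of a given scale are classified by rank, determinant, and the ideal generated by the values $h(x,x)$ \cite[Proposition 10.4]{Ja}. For both of our lattices this is the unit ideal, because their real parts are odd.
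\end{proof}

\section{Realizing a polynomial in the genus}\label{sec:3}

This section shows that an irreducible totally real polynomial has many realizations on lattices in $\cG_d$, for a suitable $d$. For an \'etale algebra $F$ over $\Q$ or $\Q_p$ and for $c\in F^\times$, we define forms on $F$ and on $F\otimes k$ by
\[
b_c(x,y)=\Tr(cxy),\qquad h_c(x,y)=(\Tr\otimes\,\mathrm{id}_k)(cx\bar y).
\]
With respect to the decomposition $F\otimes k=F\oplus F\sqrt{-d}$, the real part of $h_c$ is $b_c\perp d\,b_c$. Both $b_c$ and $h_c$ have determinant $\disc(F)\Nm(c)$.

The choice of $d$ is made at the prime $2$.

\begin{lem}\label{lem:dyadic}
Let $F$ be an \'etale $\Q_2$-algebra of degree $n$. There exist $d\in\{1,2\}$, $c\in F^\times$, and a full lattice $\Lambda\subset F\otimes k$, stable under $\oo_F\otimes\fo$, such that
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item the real part of $h_c$ is odd and unimodular on $\Lambda$;
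\item $(\disc(F)\Nm(c),-d)_2=1$;
\item $d=1$ unless $n\equiv2\pmod4$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $F=\prod F_i$ as a product of fields. Let $C$ be the set of generators of the inverse different of $\oo_F$. It is a torsor under $\oo_F^\times$, and we give it the invariant probability measure. For $c\in C$, the form $b_c$ is unimodular on $\oo_F$. Its determinant $\delta(c)$ is well defined in $(\Z/8\Z)^\times$ and satisfies
\begin{equation}\label{eq:delta}
\delta(uc)=\Nm(u)\,\delta(c)\qquad(u\in\oo_F^\times).
\end{equation}
We call $c$ odd or even according to the parity of $b_c$ on $\oo_F$. It is enough to find an odd $c\in C$ of one of the following two kinds.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item $\delta(c)\equiv1\pmod4$. Then we take $d=1$ and $\Lambda=\oo_F\oplus\oo_F\sqrt{-1}$.
\item $\delta(c)\equiv3\pmod8$, $n\equiv2\pmod 4$, and $2\oo_F=\mathfrak a^2$ for an ideal $\mathfrak a$. Then we take $d=2$ and $\Lambda=\oo_F\oplus\mathfrak a^{-1}\sqrt{-2}$. This lattice is stable under $\sqrt{-2}$, the form $2b_c$ is unimodular on $\mathfrak a^{-1}$, and $(3,-2)_2=1$.
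\end{enumerate}

Suppose first that some factor, say $F_1$, has odd ramification index. The trace does not vanish modulo $2$ on the inverse different of $F_1$, and this ideal is additively spanned by its generators. So there is an odd $c\in C$. As $F_1$ is tamely ramified, there is also $y\in\oo_F$ with odd trace. The element $(1+2y)c$ is again odd, and $\Nm(1+2y)\equiv3\pmod4$. By \eqref{eq:delta}, either $c$ or $(1+2y)c$ is of kind (a).

Suppose now that all ramification indices $e_i$ are even. Then $n\ge4$, the ideal $2\oo_F$ is a square, and $\oo_F/2\oo_F\cong\prod\F_{q_i}[t]/(t^{e_i})$. The squares in this ring form a subring $B$ of dimension $n/2$ over $\F_2$, and $B^\times$ has index $2^{n/2}$ in $(\oo_F/2\oo_F)^\times$. If $c$ is even, then $B$ is totally isotropic for the reduction of $b_c$, so it is its own orthogonal complement. Hence $uc$ is even only if $u$ reduces into $B$. The even elements of $C$ thus have measure at most $1/4$.

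Each $\oo_{F_i}$ equals $\Z_2[\theta_i]$ for some $\theta_i$, with minimal polynomial $g_i$ of even degree $n_i$. By Euler's formula, the form attached to $1/g_i'(\theta_i)$ is unimodular with determinant $(-1)^{n_i(n_i-1)/2}=(-1)^{n_i/2}$. Therefore $\delta$ takes the value $(-1)^{n/2}$.

If $\delta(c)\equiv1\pmod4$ for some $c$, then by \eqref{eq:delta} this holds on a set of measure at least $1/2$, which contains an odd element of kind (a). Otherwise $n\equiv2\pmod4$, and $\delta$ takes no values other than $3$ and $7$. Choose $i$ with $n_i\equiv2\pmod4$. By local class field theory, the index of $\Nm(\oo_{F_i}^\times)$ in $\Z_2^\times$ divides $n_i$, so this group is not contained in $1+8\Z_2$. Hence $\delta=3$ on a set of measure $1/2$, which contains an odd element of kind (b).
\end{proof}

For an irreducible totally real $f$ of degree $n$, we fix a value $d=d(f)$ that Lemma \ref{lem:dyadic} provides for $F=\Q_2[x]/(f)$. A \emph{realization} of $f$ is a pair $(L,A)$, where $L\in\cG_{d(f)}$ and $A\in\Herm(L)$ has characteristic polynomial $f$. Two realizations are isomorphic if some isometry of the lattices intertwines the operators.

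\begin{prop}\label{prop:many}
Every irreducible totally real polynomial $f$ of degree $n$ has $\gg D'(f)^{1/2-\eps}$ pairwise non-isomorphic realizations.
\end{prop}

\begin{proof}
Let $\alpha$ be a root of $f$, and put $K=\Q(\alpha)$ and $E=K(\sqrt{-d})$.

\emph{Step 1: one realization.} For odd $p$, put $c_p=1/f'(\alpha)$ and $\Lambda_p=\Z_p[\alpha]\otimes\fo$. By Euler's formula, the real part of $h_{c_p}$ is unimodular on $\Lambda_p$. Take $c_2$ and $\Lambda_2$ from Lemma \ref{lem:dyadic}, and put $c_\infty=1$. This defines an id\`ele $c$ of $K$.

We have $(D(f)\Nm(c_v),-d)_v=1$ at every place $v$ of $\Q$. For odd $p$ both entries are units, for $v=2$ this is Lemma \ref{lem:dyadic}(2), and for $v=\infty$ the first entry is positive. Hilbert reciprocity gives
\[
\prod_v(\Nm(c_v),-d)_v=1 .
\]
The left side is the Artin symbol of $c$ for $E/K$. So $c=\lambda z\bar z$, where $\lambda\in K^\times$ and $z$ is an id\`ele of $E$. Since $c_\infty=1$, the element $\lambda$ is totally positive.

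Let $L\subset E$ be the lattice with $L_p=z_p\Lambda_p$ for all $p$, and equip it with $h_\lambda$. Multiplication by $z_p$ is an isometry from $(\Lambda_p,h_{c_p})$ to $(L_p,h_\lambda)$, so $L\in\cG_d$. Multiplication by $\alpha$ is a self-adjoint endomorphism of $L$ with characteristic polynomial $f$.

\emph{Step 2: the action of norm one id\`eles.} Let $E^1$ and $\widehat E^1$ be the groups of elements and of finite id\`eles of $E$ that satisfy $t\bar t=1$. Let $U_0\subset\widehat E^1$ consist of those id\`eles that are units everywhere, and let $U\subseteq U_0$ be the stabilizer of $L$. For each $t\in\widehat E^1$, the pair $(tL,\alpha)$ is a realization. An isometry between two such lattices that commutes with $\alpha$ is multiplication by an element of $E^1$. So the number of isomorphism classes obtained in this way is
\begin{equation}\label{eq:index}
[\widehat E^1:E^1U]\ \ge\ [\widehat E^1:E^1U_0]\cdot\frac{[U_0:U]}{\#(E^1\cap U_0)} .
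\end{equation}
By Kronecker's theorem, $E^1\cap U_0$ consists of roots of unity, so its order is $O(1)$.

\emph{Step 3: the class number.} The group $\widehat E^1/E^1U_0$ maps to $\Cl(E)$, and its image contains all classes $\mathfrak b\bar{\mathfrak b}^{-1}$. The number of these is $\#\Cl(E)$ divided by the number of classes fixed by conjugation. At most $2n$ places of $K$ ramify in $E$, so Chevalley's formula \cite[Chapter 13, Lemma 4.1]{La} bounds the number of fixed classes by $4^n\#\Cl(K)$.

The regulator of $E$ is at most $2^{n-1}$ times that of $K$, and $|\disc E|\ge(\disc K)^2$. The Brauer--Siegel theorem in fixed degree \cite{Br} says that the product of class number and regulator is $|\disc|^{1/2+o(1)}$. Hence
\begin{equation}\label{eq:BS}
[\widehat E^1:E^1U_0]\gg\frac{\#\Cl(E)}{\#\Cl(K)}\gg(\disc K)^{1/2-\eps}.
\end{equation}

\emph{Step 4: the index.} Let $p$ be odd. Put $R=\Z_p[\alpha]$, $R_0=\oo_K\otimes\Z_p$, and $i_p=[R_0:R]$. The components of $U$ and $U_0$ at $p$ are the groups of norm one units in $S=R\otimes\fo$ and $S_0=R_0\otimes\fo$. Since $\fo$ is unramified at $p$, the norm maps $S^\times\to R^\times$ and $S_0^\times\to R_0^\times$ are onto.

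In a $\Z_p$-order of rank $r$, the units have relative measure between $(1-1/p)^r$ and $1$. As $[S_0:S]=i_p^2$, the local index at $p$ is
\[
\frac{[S_0^\times:S^\times]}{[R_0^\times:R^\times]}\ge\frac{i_p^2(1-1/p)^{2n}}{i_p(1-1/p)^{-n}}=i_p\Bigl(1-\frac1p\Bigr)^{3n}.
\]
Let $\iota$ be the odd part of $[\oo_K:\Z[\alpha]]$. Multiplying over $p\mid\iota$ gives $[U_0:U]\gg\iota^{1-2\eps}$. Since $\iota^2\disc K\ge D'(f)$, the proposition follows from \eqref{eq:index} and \eqref{eq:BS}.
\end{proof}

\section{Neighbours at split primes}\label{sec:4}

We next explain how to move an operator from an arbitrary lattice in $\cG_d$ to $I_d$. Throughout this section, $p=\varpi\bar\varpi$ is a prime that splits in $\fo$.

For $L\in\cG_d$ we have $L_p=L_\varpi\oplus L_{\bar\varpi}$. The summands are free $\Z_p$-modules of rank $n$, and the Hermitian form identifies $L_{\bar\varpi}$ with the dual of $L_\varpi$. A self-adjoint endomorphism of $L_p$ consists of an arbitrary endomorphism of $L_\varpi$ together with its transpose. Consequently, reduction modulo $\varpi$ gives an isomorphism
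\begin{equation}\label{eq:red}
\Herm(L)/p\Herm(L)\cong\End(L/\varpi L)\cong M_n(\F_p).
\end{equation}

For a subspace $W\subseteq L/\varpi L$, we define the \emph{neighbour} $L(W)\in\cG_d$ as follows. Its component at $\varpi$ is the preimage of $W$ in $L_\varpi$, its component at $\bar\varpi$ is the dual of that preimage, and it agrees with $L$ away from $p$. For example, $L(0)=(\varpi/\bar\varpi)L$ is isometric to $L$. The definition shows that
\begin{equation}\label{eq:move}
\text{if $A\in\Herm(L)$ preserves $W$ modulo $\varpi$, then $A\in\Herm(L(W))$.}
\end{equation}

\subsection{Distribution of neighbours}
We begin with an estimate in finite geometry.

\begin{lem}\label{lem:incidence}
Let $2\le j\le n-1$. Choose uniformly at random a pair $W\subset H$ of subspaces of $\F_p^n$ of codimensions $j$ and $1$. For all complex-valued functions $u=u(W)$ and $w=w(H)$, we have
\[
|\Ex(u\bar w)-\Ex u\cdot\Ex\bar w|\le p^{-1/2}(\Var u\cdot\Var w)^{1/2}.
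\]
\end{lem}

\begin{proof}
We may assume that $u$ and $w$ have mean zero. Each $W$ lies in $s=(p^j-1)/(p-1)\ge p$ hyperplanes; let $\tilde w(W)$ be the average of $w$ over them. Two distinct random hyperplanes through a random $W$ form a uniformly distributed pair $(H,H')$ of distinct hyperplanes. For such a pair, $\Ex\bigl(w(H)\overline{w(H')}\bigr)\le0$, because the values of $w$ sum to zero. Therefore $\Ex|\tilde w|^2\le\Var(w)/s$. Now apply the Cauchy--Schwarz inequality to $\Ex(u\bar w)=\Ex(u\overline{\tilde w})$.
\end{proof}

\begin{prop}\label{prop:neighbours}
There is $\rho=\rho(n)>0$ such that, for all large split primes $p$ and all $L\in\cG_d$, a proportion at least $\rho$ of the hyperplanes $H\subset L/\varpi L$ satisfy $L(H)\cong I_d$.
\end{prop}

\begin{proof}
Let $G$ be the unitary group of $I_d\otimes\Q$, and let $\cK\subset G(\Af)$ be the stabilizer of $I_d$. Give the compact space $Y=G(\Q)\backslash G(\Af)$ its invariant probability measure. By Lemma \ref{lem:genus} and the Hasse principle for Hermitian spaces, the isometry classes in $\cG_d$ form the finite set $Y/\cK$. We identify $G(\Q_p)$ with $\GL_n(\Q_p)$ and $\cK_p$ with $\GL_n(\Z_p)$.

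Let $a_j$ be the diagonal matrix whose first $j$ entries are $p$ and whose other entries are $1$. On functions on $Y/\cK$ we have the Hecke operators
\[
T_j\phi(g)=\int_{\cK_p}\phi(g\gamma a_j)\,d\gamma,
\]
which average $\phi$ over the neighbours $L(W)$ with $W$ of codimension $j$. They commute with each other. The element $a_n$ acts trivially since $L(0)\cong L$, and so the adjoint of $T_j$ is $T_{n-j}$. There is thus an orthonormal basis of joint eigenfunctions that includes the constant $1$.

Let $\phi$ belong to this basis, with eigenvalues $\lambda_j=\overline{\lambda_{n-j}}$. Put $r=|\lambda_1|\le1$ and $\eta=p^{-1/2}$. We will show that $r\le3\eta$ unless $\phi$ is constant.

Let $2\le j\le n-1$. For fixed $g$, apply Lemma \ref{lem:incidence} to $u=\phi(g\gamma a_j)$ and $w=\phi(g\gamma a_1)$, with $\gamma$ random in $\cK_p$. Their means are $\lambda_j\phi(g)$ and $\lambda_1\phi(g)$. When we integrate over $g$, their variances give $1-|\lambda_j|^2$ and $1-r^2$, while $\Ex(u\bar w)$ gives
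\[
\int_Y\phi(ga_j)\overline{\phi(ga_1)}\,dg=\int_Y\phi(ga_1^{-1}a_j)\overline{\phi(g)}\,dg=\lambda_{j-1}.
\]
By the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:garland}
|\lambda_{j-1}-\lambda_j\bar\lambda_1|\le\eta\,(1-|\lambda_j|^2)^{1/2}(1-r^2)^{1/2}.
\end{equation}
For $j=n-1$ this reads $|\lambda_2-\lambda_1^2|\le\eta(1-r^2)$. In particular,
\[
1-|\lambda_2|^2\le2(1-|\lambda_2|)\le4(1-r^2).
\]
For $j=2$, inequality \eqref{eq:garland} then gives $|\lambda_1-\lambda_2\bar\lambda_1|\le2\eta(1-r^2)$. Together these yield
\[
r(1-r^2)=|\lambda_1-\lambda_1^2\bar\lambda_1|\le3\eta(1-r^2).
\]
So either $r\le3\eta$ or $r=1$.

Suppose that $r=1$. The translate of $\phi$ by $a_1$ is a unit vector whose scalar product with $\phi$ is $\lambda_1$, so it equals $\lambda_1\phi$. Since $a_1$ and $\cK_p$ generate $\GL_n(\Q_p)$, this group acts on $\phi$ by a character, and $\SL_n(\Q_p)$ fixes $\phi$. By strong approximation \cite[Theorem 7.12]{PR}, the set $\SU(\Q)\SU(\Q_p)$ is dense in $\SU(\Af)$. Hence $\phi(g)$ depends only on $\det g$, modulo $\det G(\Q)\cdot\det\cK$.

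By Hilbert's Theorem 90 and class number one, $\det g=(y/\bar y)\zeta$, where $y\in k^\times$ and $\zeta=u/\bar u$ with $u\in(\fo\otimes\widehat\Z)^\times$. The first factor lies in $\det G(\Q)$. For the second, choose $e\in I_d$ with $h(e,e)=1$. As $\zeta\equiv1\pmod{\sqrt{-d}}$, the unitary map
\[
x\mapsto x+(\zeta-1)h(x,e)e
\]
belongs to $\cK$, and its determinant is $\zeta$. Therefore $\phi$ is constant.

We have shown that $T_1$ has norm at most $3p^{-1/2}$ on functions of mean zero. Let $\psi$ be the indicator function of the class of $I_d$. The measure space $Y/\cK$ is finite and independent of $p$, so $T_1\psi=\int_Y\psi+O(p^{-1/2})$ at every point. We may take $\rho=\frac12\int_Y\psi$, or the smaller of the two such values when both choices of $d$ are allowed.
\end{proof}

\subsection{Sieving the operators}

\begin{prop}\label{prop:sieve}
Let $L\in\cG_d$. Let $S$ be the set of $A\in\Herm(L)$ whose eigenvalues lie in $[-X,X]$ and whose characteristic polynomial is not that of any element of $\Herm(I_d)$. Then
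\[
\#S\ll X^{n^2-1/2}\log X .
\]
\end{prop}

\begin{proof}
Let $p$ be a large split prime, and let $\mathcal H$ be the set of hyperplanes $H\subset L/\varpi L$ with $L(H)\cong I_d$. By Proposition \ref{prop:neighbours}, $\#\mathcal H\ge\rho p^{n-1}$. By \eqref{eq:move}, no element of $S$ preserves a hyperplane in $\mathcal H$.

Let $Z$ be the number of hyperplanes in $\mathcal H$ preserved by a uniformly random element of $M_n(\F_p)$. A hyperplane is preserved exactly when the linear form defining it is an eigenvector of the transpose, and this has probability $p^{1-n}$. For two distinct hyperplanes the linear forms are independent, and hence so are the events. Thus $\Ex Z\ge\rho$ and $\Ex Z^2\le\Ex Z+(\Ex Z)^2$. The probability that $Z>0$ is therefore at least
\[
\frac{(\Ex Z)^2}{\Ex Z^2}\ge\frac{\rho}{1+\rho}.
\]
In view of \eqref{eq:red}, the set $S$ misses at least this proportion of the classes in $\Herm(L)/p\Herm(L)$.

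In a fixed $\Z$-basis of $\Herm(L)$, the elements of $S$ have coordinates $O(X)$. For large $X$ there are $\gg X^{1/2}/\log X$ split primes up to $X^{1/2}$, so the result follows from \eqref{eq:sieve}. The constants are uniform in $L$ by Lemma \ref{lem:genus}.
\end{proof}

\section{Matrices with prescribed characteristic polynomial}\label{sec:5}

\subsection{Multiplicity two}
We now compare the lower bound of Section \ref{sec:3} with the upper bound of Section \ref{sec:4}.

\begin{thm}\label{thm:main}
All but $O(X^{\nu-1/4+\eps})$ polynomials $f\in\cP_n(X)$ are irreducible and occur as the characteristic polynomial of an element of $\Herm(I_{d(f)})$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:count}(2) and (3), we may restrict to irreducible $f$ with $D'(f)>X^{2\mu-1/2}$. Fix $d$, and let $\mathcal B$ be the set of such $f$ that have $d(f)=d$ and fail the conclusion. Let $L_1,\dots,L_s$ represent the isometry classes in $\cG_d$, and let $S_1,\dots,S_s$ be the corresponding sets from Proposition \ref{prop:sieve}.

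Every realization of a polynomial $f\in\mathcal B$ is isomorphic to a pair $(L_j,A)$ with $A\in S_j$. Non-isomorphic realizations give different pairs, and so do different polynomials. After renaming $\eps$, Propositions \ref{prop:many} and \ref{prop:sieve} yield
\[
\#\mathcal B\cdot X^{\mu-1/4-\eps/2}\ll\sum_{j=1}^s\#S_j\ll X^{n^2-1/2}\log X .
\]
As $n^2-\mu=\nu$, we get $\#\mathcal B\ll X^{\nu-1/4+\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
Let $A\in\Herm(I_d)$ have characteristic polynomial $f\in\Z[x]$. Then $A$ is self-adjoint for the real part of $h$, which is the usual scalar product on $\Z^{2n}$. Hence the matrix of $A$ in the standard basis is symmetric and integral, and its characteristic polynomial is $f\bar f=f^2$. It remains to apply Theorem \ref{thm:main} and to recall from Lemma \ref{lem:count}(1) that $\#\cP_n(X)\sim v_nX^\nu$.
\end{proof}

\subsection{Hermitian matrices over the Gaussian integers}

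\begin{proof}[Proof of Theorem \ref{thm:intro2}]
If $n\not\equiv2\pmod4$, then $d(f)=1$ for every $f$ by Lemma \ref{lem:dyadic}(3). Since $\Herm(I_1)$ is the set of Hermitian matrices over $\Z[i]$, Theorem \ref{thm:main} applies.

Let $n\equiv2\pmod4$. The monic $f\in\Z_2[x]$ with $\Q_2[x]/(f)\cong\Q_2(i)^{n/2}$ form a non-empty open set. By Lemma \ref{lem:count}(1) and (2), a positive proportion of $\cP_n(X)$ consists of irreducible polynomials in this set.

Suppose that such an $f$ is the characteristic polynomial of a Hermitian matrix over $\Z[i]$, and put $K=\Q[x]/(f)$. The matrix makes $\Q(i)^n$ a one-dimensional space over $K(i)$, on which the standard form is $h_\lambda$ for some $\lambda\in K^\times$. Comparing determinants gives $(D(f)\Nm(\lambda),-1)_2=1$. On the other hand, $\Nm(\lambda)$ is a norm from $\Q_2(i)$, and $D(f)$ equals $(-1)^{n/2}=-1$ up to a square in $\Q_2$. This contradicts $(-1,-1)_2=-1$.
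\end{proof}

\subsection{Multiplicity one}

\begin{proof}[Proof of Theorem \ref{thm:intro3}]
By Weyl's integration formula, the image of the measure $\prod_{i\le j}dA_{ij}$ on real symmetric matrices under the map to the ordered eigenvalues is
\[
c_n\prod_{i<j}(x_j-x_i)\,dx_1\cdots dx_n,\qquad\text{where}\quad c_n=\prod_{j=1}^n\frac{\pi^{j/2}}{\Gamma(j/2)}=\prod_{j=1}^n\frac{j\beta_j}2=2^{n-1}n!\,\kappa_n .
\]
So there are $(c_nv_n+o(1))X^\nu$ symmetric $n\times n$ integer matrices with eigenvalues in $[-X,X]$.

The $2^nn!$ signed permutation matrices act on these by conjugation. If $A$ has an irreducible characteristic polynomial, its centralizer in $M_n(\Q)$ is a totally real field, whose only roots of unity are $\pm1$. The orbit of $A$ then has $2^{n-1}n!$ elements. Together with Lemma \ref{lem:count}(2), this shows that at most $(\kappa_nv_n+o(1))X^\nu$ polynomials in $\cP_n(X)$ have $m(f)=1$. By Theorem \ref{thm:intro1}, only $o(X^\nu)$ have $m(f)>2$, and the theorem follows.
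\end{proof}

\end{document}
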